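\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\IDS}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\he}{\hat e}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Random block operators without sign conditions]{Random block operators: bounded density of states without sign conditions}
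\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider lattice Bogoliubov--de Gennes operators with a random potential and a random gap function. In dimension $d\ge2$ we prove that the density of states is bounded as soon as one of the two single-site distributions has a bounded density, apart from two cases which reduce explicitly to scalar operators. No sign condition is imposed, and the other distribution may be singular. In $d=1$ the same statement is false. There we show that singularities can only occur at finitely many energies, determined by heavy atoms, and that they do occur. The method also yields Lipschitz continuity of the integrated density of states for Spencer's block model at every non-zero hopping strength, given a bounded density with sufficiently many moments.
\end{abstract}

\maketitle

\section{Introduction}

In the mean-field theory of disordered $s$-wave superconductors \cite{dG,AZ}, the quasi-particle energies are the spectral values of a block operator
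\begin{equation}\label{model}
\HH=\begin{pmatrix}H&b\\ b&-H\end{pmatrix},\qquad H=\Delta+U_0+V,
\end{equation}
on $\ell^2(\ZZ^d)\oplus\ell^2(\ZZ^d)$. Here $(\Delta\psi)(j):=\sum_{i\sim j}\psi(i)$ is the sum over nearest neighbours and $U_0$ is a real periodic potential. The random potential $V$ and the gap function $b$ are two independent families of i.i.d.\ real random variables, with compactly supported laws $\mu_V$ and $\mu_b$. The eigenvalues of finite-volume restrictions of $\HH$ are not monotone in any of these variables. For this reason Wegner's argument \cite{W} for a bounded density of states does not apply.

Kirsch, Metzger and M\"uller \cite[Thm.~5.1]{KMM} proved boundedness if $H\ge\lambda>0$ and $\mu_V$ has a density of bounded variation, or if $b\ge\beta>0$ and $\mu_b$ has such a density. Gebert and M\"uller \cite[Thm.~2.1]{GM} allowed $H\ge0$ and $b\ge0$, provided both laws have densities of bounded variation. Elgart and Schmidt \cite{ES} obtained Wegner and Minami estimates without sign conditions, for pairs $(V_j,b_j)$ with a regular two-dimensional density. With only one regular variable per site and no sign condition, Elgart, Shamis and Sodin \cite{ESS} proved H\"older continuity of the integrated density of states, with any exponent below $1/2$, at strong disorder. Their work was motivated by a closely related model of Spencer, who conjectured that the exponent is at least $1/2$; see also Imbrie and Mavi \cite{IM}. Our aim is to decide when a single bounded density, with no further assumption, gives a bounded density of states.

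Section~\ref{sec:basic} contains two tools: a unitary transformation which exchanges the potential and the gap function, and a root-counting bound for the eigenvalues that move when the potential is varied.

In Section~\ref{sec:direct} we dispose of two situations that need nothing more. One consists of the exceptional cases of a constant gap function and of a deterministic staggered potential. The other is the sign-definite setting of \cite{KMM}, where we remove the assumption of bounded variation.

The main result is Theorem~\ref{main} in Section~\ref{sec:wegner}: for $d\ge2$, one bounded density suffices outside the two exceptional cases. Theorem~\ref{oned} is its one-dimensional counterpart. Theorem~\ref{spencer} gives Lipschitz continuity for Spencer's model, and so proves his conjecture under a moment condition.

Section~\ref{sec:flat} deals with the eigenvalues that hardly move. We show that, up to a very small probability, their presence forces $b$ to be nearly constant on most of a large cube. Lower bounds on the gradient of eigenvalues were used for Wegner estimates by Erd\H{o}s and Hasler \cite{EH}; in our setting the gradient can vanish, and a probabilistic substitute is needed. We borrow techniques from discrete unique continuation \cite{DS,LZ}, and the closest relative of our argument is that of Li, Liu and Zhang \cite{LLZ}; see Remark~\ref{credit}.

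Section~\ref{sec:sing} shows that the restriction to $d\ge2$ in Theorem~\ref{main} is necessary.

\section{Basic properties}\label{sec:basic}

We write $|j|$ for the maximum norm on $\ZZ^d$ and $(-1)^j:=(-1)^{j_1+\dots+j_d}$. Conjugation with $(-1)^j$ shows that the sign in front of $\Delta$ in \eqref{model} is irrelevant. For real functions $W,b$ on $\ZZ^d$ we put
\[
\HH(W,b):=(\Delta+W)\sigma_3+b\,\sigma_1,\qquad
\sigma_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
so that \eqref{model} equals $\HH(U_0+V,b)$.

Suppose that all $W_j,b_j$ are independent, with laws that are periodic in $j$. Let $N\ge4$ be an even multiple of all periods, and let $\HH^{(N)}$ be the corresponding operator on the torus $\Lambda_N:=(\ZZ/N\ZZ)^d$. The averaged, normalised eigenvalue counting measures converge weakly as $N\to\infty$; see \cite{PF} and \cite[Sect.~4]{KMM}. We write $\IDS$ both for the limit and for its distribution function, the \emph{integrated density of states}. Its Lebesgue density $\DD$, if it exists, is the \emph{density of states}. For open intervals $I$ we have
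\begin{equation}\label{ids}
\IDS(I)\le\liminf_{N\to\infty}\frac1{2N^d}\,\EE\big[\tr\chi_I(\HH^{(N)})\big].
\end{equation}
We call the pair $(W,b)$ \emph{admissible} if, in addition, all $W_j$ have Lebesgue densities bounded by some $\rho<\infty$. The function $b$ may be deterministic.

The first lemma extends \cite[Cor.~2.8]{KMM}, which treats $W=0$.

\begin{lemma}\label{dual}
The operators $\HH(W,b)$ and $\HH\big((-1)^jb,-(-1)^jW\big)$ are unitarily equivalent, both on $\ZZ^d$ and on $\Lambda_N$.
\end{lemma}

\begin{proof}
The matrix $J:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ anticommutes with $\sigma_1$ and $\sigma_3$. Conjugate with the rotations $O_j:=\exp\big((-1)^j\pi J/4\big)$. For $i\sim j$ we have $O_i^{T}\sigma_3O_j=\sigma_3O_iO_j=\sigma_3$. The on-site term becomes
\[
(W_j\sigma_3+b_j\sigma_1)O_j^2=(-1)^j(b_j\sigma_3-W_j\sigma_1).\qedhere
\]
\end{proof}

For a real vector $\Psi=(\psi_1,\psi_2)$ we use the coordinates
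\[
f:=\frac{\psi_1+\psi_2}{\sqrt2},\qquad g:=\frac{\psi_1-\psi_2}{\sqrt2},\qquad u:=(f,g),
\]
and the norm $|u_j|:=\max\{|f_j|,|g_j|\}$. The eigenvalue equation then reads
\begin{equation}\label{eq}
(\Delta+W)f=(E+b)g,\qquad(\Delta+W)g=(E-b)f .
\end{equation}
From now on $u^n=(f^n,g^n)$, $n=1,\dots,2N^d$, is a measurably chosen real orthonormal eigenbasis of $\HH^{(N)}$ with eigenvalues $E_n$.

\begin{lemma}\label{count}
Let $(W,b)$ be admissible, let $y\in\Lambda_N$, and let $\mathcal A$ be an event determined by the variables other than $W_y$. Then, for every interval $I$,
\begin{equation}\label{count-eq}
\EE\Big[\chi_{\mathcal A}\sum_{n:\,E_n\in I}|f^n_yg^n_y|\Big]\le\rho\,|I|\,\PP(\mathcal A).
\end{equation}
In particular, if $\sum_y|f^n_yg^n_y|\ge\gamma>0$ whenever $E_n\in I$, then
\begin{equation}\label{count-cor}
\EE\big[\tr\chi_I(\HH^{(N)})\big]\le\rho\,|I|\,N^d/\gamma .
\end{equation}
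\end{lemma}

\begin{proof}
Freeze all variables except $w:=W_y$. By Rellich's theorem the eigenvalues can be labelled as real-analytic functions $\lambda_n(w)$. Outside a discrete set of $w$, branches that agree at $w$ agree identically. For such $w$, first-order perturbation theory gives
\[
\lambda_n'(w)=\psi_1(y)^2-\psi_2(y)^2=2f_yg_y
\]
for every normalised real eigenvector with eigenvalue $\lambda_n(w)$. A change of variables yields
\[
\int_\RR\sum_n\chi_I\big(\lambda_n(w)\big)\,|\lambda_n'(w)|\,\dd w=\int_I\#\{(n,w):\lambda_n(w)=E\}\,\dd E .
\]
The function $w\mapsto\prod_n(\lambda_n(w)-E)=\det(\HH^{(N)}-E)$ is a polynomial of degree at most two. It is not the zero polynomial unless $E$ is one of the finitely many $\lambda_n(0)$. Hence the integrand on the right is at most two for almost every $E$. Bounding the density of $W_y$ by $\rho$ and integrating over the other variables gives \eqref{count-eq}. Summation over $y$ gives \eqref{count-cor}.
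\end{proof}

\section{The exceptional and the sign-definite cases}\label{sec:direct}

We call the operator \eqref{model} \emph{exceptional} if there is $\beta\ne0$ such that, almost surely, one of the following holds for all $j$:
\[
\text{(E1)}\quad b_j=\beta,\qquad\qquad\text{(E2)}\quad U_0(j)+V_j=(-1)^j\beta .
\]
Case (E1) is treated in \cite[Sect.~3]{KMM}, and (E2) is its image under Lemma~\ref{dual}.

\begin{proposition}\label{except}
Let $\HH$ be exceptional and let $\mu_V$ or $\mu_b$ have a bounded density. Let $D$ be the density of states of $H$ in case \textup{(E1)}, and of $\Delta+(-1)^jb$ in case \textup{(E2)}. Then $\IDS$ has no mass in $[-|\beta|,|\beta|]$, and
\[
\DD(E)=\frac{|E|}{2s}\,\big[D(s)+D(-s)\big],\qquad s:=\sqrt{E^2-\beta^2},
\]
for almost all $E$ with $|E|>|\beta|$. Thus $\IDS$ is $1/2$-H\"older continuous, and $\DD$ is bounded if and only if $[D(s)+D(-s)]/s$ is essentially bounded on $]0,\infty[$.
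\end{proposition}

\begin{proof}
By Lemma~\ref{dual} we may assume that the gap function is constant. Each eigenvalue $s$ of the scalar operator on $\Lambda_N$ then produces the two eigenvalues $\pm\sqrt{s^2+\beta^2}$ of $\HH^{(N)}$. The function $D$ exists and is bounded \cite{W}, so the claims follow by a change of variables.
\end{proof}

For the Anderson model with a symmetric uniform single-site law, $D$ is bounded below near zero \cite{HM}. So both exceptions are real, in every dimension.

The next statement contains \cite[Thm.~5.1]{KMM}. Its proof combines Lemma~\ref{count} with the identity behind \cite[Lemma~5.3]{KMM}.

\begin{proposition}\label{definite}
Let $d\ge1$ and $\lambda>0$. Suppose that $H\ge\lambda$ almost surely and $\mu_V$ has a density bounded by $\rho$, or that $b\ge\lambda$ almost surely and $\mu_b$ has a density bounded by $\rho$. Then $\IDS$ is Lipschitz continuous and $\DD(E)\le\rho|E|/\lambda$ for almost all $E$.
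\end{proposition}

\begin{proof}
In the first case the periodic operator $\Delta+U_0+\min\supp\mu_V$ is bounded below by $\lambda$. Hence $H\ge\lambda$ also holds on the torus. By \eqref{eq}, every normalised eigenvector obeys
\[
2E\langle f,g\rangle=\langle f,Hf\rangle+\langle g,Hg\rangle\ge\lambda .
\]
Now use \eqref{count-cor} with $\gamma=\lambda/(2\sup_{E\in I}|E|)$, and then \eqref{ids}. In the second case, the proof of Lemma~\ref{count} applies with $b_y$ in place of $W_y$ and $\psi_1\psi_2$ in place of $fg$. We conclude in the same way from $2E\langle\psi_1,\psi_2\rangle=\langle\psi_1,b\psi_1\rangle+\langle\psi_2,b\psi_2\rangle\ge\lambda$.
\end{proof}

\section{Boundedness of the density of states}\label{sec:wegner}

We now drop all sign conditions.

\begin{theorem}\label{main}
Let $d\ge2$. Suppose that at least one of $\mu_V$, $\mu_b$ has a bounded density and that the operator \eqref{model} is not exceptional. Then there is $C<\infty$ such that
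\begin{equation}\label{wegner}
\EE\big[\tr\chi_I(\HH^{(N)})\big]\le C\,N^d\,\big(|I|+\e^{-N}\big)
\end{equation}
for all sufficiently large $N$ and all intervals $I$. In particular, $\IDS$ is Lipschitz continuous on $\RR$ and $\DD$ is bounded.
\end{theorem}

\begin{theorem}\label{oned}
Let $d=1$, and keep the other hypotheses of Theorem~\ref{main}. Set $X:=b$ if $\mu_V$ has a bounded density, and $X:=U_0+V$ otherwise.
\begin{enumerate}
\item If $X$ is deterministic, then $\IDS$ is Lipschitz continuous.
\item There is $p_*>0$, depending only on bounds for the density, for $|U_0+V|$ and for $|b|$, such that $\IDS$ is locally Lipschitz continuous outside the finite set
\[
\big\{E\in\RR:\ \PP(|X_j|=|E|)\ge p_*\text{ for some }j\big\}.
\]
If this set is empty, for instance if the $X_j$ have no atoms, then $\IDS$ is Lipschitz continuous on $\RR$.
\end{enumerate}
\end{theorem}

The third theorem concerns Spencer's model \cite{ESS,IM}.

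\begin{theorem}\label{spencer}
For every $d\ge1$ there is $q=q(d)<\infty$ with the following property. Let $a\in\RR$ and $t\ne0$, and let $(v_j)_{j\in\ZZ^d}$ be i.i.d.\ with a bounded density and $\EE|v_0|^q<\infty$. Then the integrated density of states of
\[
\mathbb S:=\begin{pmatrix}t\Delta+v&a\\a&t\Delta-v\end{pmatrix}
\]
is Lipschitz continuous on $\RR$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Theorem~\ref{main} and Proposition~\ref{except} together cover every operator \eqref{model} in $d\ge2$ for which one of the two laws has a bounded density. For example, any non-degenerate Bernoulli law for $b$ removes the square-root singularities that a constant $b$ produces.
\item Theorem~\ref{main} fails for $d=1$, and $p_*$ cannot be chosen independently of $\mu_V$; see Theorem~\ref{sing}.
\item The Lipschitz constant in Theorem~\ref{spencer} depends on $t$, whereas the H\"older bound of \cite{ESS} is uniform for small $t$. We do not settle Spencer's conjecture for laws with heavier tails.
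\end{enumerate}
\end{remarks}

All three theorems are derived from Proposition~\ref{local}, which is stated after their proofs.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{oned}]
If $\mu_V$ has no bounded density, we apply Lemma~\ref{dual}. In either case we arrive at a bounded admissible pair, which we again call $(W,b)$. For $d=1$ it satisfies $|b_j|=|X_j|$. Either all of the $b_j$ are almost surely constant, or none of them is.

Suppose first that $b$ is deterministic and independent of $j$. Then $b=0$, because the operator is not exceptional. So $\HH(W,b)=(\Delta+W)\oplus(-\Delta-W)$, and \eqref{wegner} is Wegner's estimate \cite{W}. If $b$ is deterministic and not constant, we use Proposition~\ref{local}(b). If $b$ is random, we use part (a) for $d\ge2$ and part (c) for $d=1$. The spectra of all $\HH^{(N)}$ lie in a fixed compact interval, so the claims follow from a finite covering and \eqref{ids}.
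\end{proof}

\begin{proof}[Proof of Theorem~\ref{spencer}]
For $a=0$ this is Wegner's estimate, so let $a\ne0$. Conjugating with $\sigma_3$ at the odd sites turns $\mathbb S$ into $t\,\HH(W,b)$, where $W=v/t$ and $b_j=(-1)^ja/t$. This $b$ is not constant and has period two. Proposition~\ref{local}(b) gives local Lipschitz continuity.

For large energies put $c:=2d+|a/t|$. A normalised eigenvector satisfies $\|(W\sigma_3-E)\Psi\|\le c$. Since $\max_\pm|W_j\pm E|\ge|E|$, it follows that $\sum_j\min\{\psi_1(j)^2,\psi_2(j)^2\}\le c^2/E^2$. Hence
\[
2\sum_j|f_jg_j|=\sum_j|\psi_1(j)^2-\psi_2(j)^2|\ge1/2\qquad\text{for }|E|\ge2c,
\]
and \eqref{count-cor} gives a uniform bound at these energies.
\end{proof}

\begin{proposition}\label{local}
Let $(W,b)$ be admissible and let $E_0\in\RR$. Assume one of the following.
\begin{itemize}
\item[(a)] $d\ge2$, $|W_j|,|b_j|\le M$, and no $b_j$ is almost surely constant.
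\item[(b)] $b$ is deterministic and not constant, and $\sup_j\EE|W_j|^q<\infty$ for a sufficiently large $q$, which depends only on $d$ and the period of $b$.
\item[(c)] $d=1$, $|W_j|,|b_j|\le M$, and $\PP(|b_j|=|E_0|)<p_*$ for all $j$, where $p_*>0$ is sufficiently small depending only on $\rho$ and $M$.
\end{itemize}
Then there are $\eta>0$ and $C<\infty$ such that \eqref{wegner} holds for all large $N$ and all intervals $I\subseteq[E_0-\eta,E_0+\eta]$.
\end{proposition}

\begin{proof}
We use Definition~\ref{flatdef} and Proposition~\ref{rigid} from the next section, together with their notation.

\smallskip\noindent
\emph{Step 1: flat solutions are unlikely.} For every large integer $T$ we shall choose parameters $A,L,\ell$ as required in Proposition~\ref{rigid}. Given $y$, put $\mathcal F_T:=\mathcal B\cup\mathcal W\cup\mathcal C$, where
\begin{itemize}
\item $\mathcal B$ is the event from Proposition~\ref{rigid};
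\item $\mathcal W$ is the event that $|W_j|>A$ for some $j\in Q_R\setminus\{y\}$;
\item $\mathcal C$ is the event that \eqref{rigid-eq} holds for some $E\in[E_0-\eta,E_0+\eta]$, some sign and some cube $Q\subseteq Q_R$ of radius $\ell$.
\end{itemize}
The event $\mathcal F_T$ does not involve $W_y$. We claim that
\begin{equation}\label{unlikely}
\PP(\mathcal F_T)\le3\e^{-3T}\qquad\text{for all large }T,
\end{equation}
uniformly in $y$ and in the position of the origin. In each case $A$ will dominate $|b_j|$ and all eigenvalues in $[E_0-\eta,E_0+\eta]$. Proposition~\ref{rigid} then shows that $\mathcal F_T$ occurs whenever there is a $T$-flat solution at such an eigenvalue. We always take $T$ so large that $\e^{-T/4}\le\eta$.

In cases (a) and (c) we set $A:=2d+3+2\rho+2M$ and $L:=\lfloor T/(K\log A)\rfloor$. Then $\mathcal W$ is a null event.

In case (a), choose $\eta>0$ and $p<1$ such that $\PP(|b_j-s|\le2\eta)\le p$ for all $j$ and all $s\in\RR$. Put $\ell:=\lfloor L^{3/4}\rfloor$. Since $\theta<1/10$, we have $\ell L^{\theta-1}\to0$ as $T\to\infty$. On $\mathcal C$ there are therefore a sign and a cube $Q$ such that $|b_j\mp E_0|\le2\eta$ on a fraction at least $(1+p)/2$ of $Q$. Hoeffding's inequality gives
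\[
\PP(\mathcal C)\le2|Q_R|\exp\big(-(1-p)^2|Q_\ell|/2\big)\le\e^{-3T},
\]
because $|Q_\ell|\ge\ell^2$ grows like $T^{3/2}$. This is the only place where $d\ge2$ is used.

In case (c) we have $\theta=0$. Put $\ell:=\lfloor L/(8K)\rfloor$ and $p_*:=A^{-64K^2}/4$. Choose $\eta$ such that $\PP\big(\big||b_j|-|E_0|\big|\le2\eta\big)\le p_*$ for all $j$. On $\mathcal C$, at least $\ell$ of the $2\ell+1$ sites of some $Q$ satisfy $\big||b_j|-|E_0|\big|\le2\eta$. Since $\ell\ge T/(16K^2\log A)$ for large $T$, we get
\[
\PP(\mathcal C)\le|Q_R|\,2^{2\ell+1}p_*^{\ell}\le2|Q_R|\,\e^{-4T}\le\e^{-3T}.
\]

In case (b), take $\eta:=1$ and fix $\ell$ such that every cube of radius $\ell$ contains two disjoint period cells of $b$. Next fix $L\ge\max\{K,8\ell\}$ with $K\ell L^{\theta-1}|Q_\ell|<1$, and put $A:=\exp(T/(KL))$. On $\mathcal C$, the function $b$ varies by at most $2\e^{-T/4}$ over a period cell that avoids $y$. So $\mathcal C$ is empty for large $T$. If $q\ge4KL$, Markov's inequality gives $\PP(\mathcal W)\le\e^{-3T}$ for large $T$. This proves \eqref{unlikely}.

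\smallskip\noindent
\emph{Step 2: decomposition of the eigenvectors.} Put $c_d:=\sum_{z\in\ZZ^d}\e^{-|z|}$. On $\Lambda_N$, let $|y-x|$ denote the torus distance. We call $x$ a \emph{peak} of a normalised eigenvector $u$ if $u_x\ne0$ and
\[
\sum_{y}\e^{-|y-x|}|u_y|^2\le2c_d|u_x|^2 .
\]
Summing the reverse inequality shows that the other sites carry at most half of $\sum_x|u_x|^2$, and this sum is at least $1/2$. Hence
\begin{equation}\label{peaks}
\tr\chi_I(\HH^{(N)})\le4\sum_{x\in\Lambda_N}\ \sum_{n:\,E_n\in I,\ x\text{ peak of }u^n}|u^n_x|^2 .
\end{equation}
For a peak $x$ of $u^n$ define
\[
\gamma^n_x:=|u^n_x|^{-2}\sum_y\e^{-|y-x|}|f^n_yg^n_y| .
\]
Fix a large integer $T_0$ and let $T_0\le T\le N$. Since $R\le T/4$, the cube $x+Q_R$ embeds in $\Lambda_N$. If $\gamma^n_x\le\e^{-2T}$, then the function $u:=u^n_{x+\cdot}/|u^n_x|$ satisfies
\[
|u_j|^2\le2c_d\,\e^R\le\e^{2T},\qquad|f_jg_j|\le\e^{R-2T}\le\e^{-T}\qquad\text{on }Q_R .
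\]
It is thus a $T$-flat solution, whichever site is omitted. If also $E_n\in I$, then for every $y\in\Lambda_N$ the event $\mathcal F_T(x,y)$ of Step~1, centred at $x$ and with omitted site $y$, occurs.

Sorting the peaks by the size of $\gamma^n_x$, we bound the inner sum in \eqref{peaks} by
\[
\sum_y\e^{-|y-x|}\Big(\e^{2T_0}+\sum_{T=T_0}^{N-1}\e^{2T+2}\chi_{\mathcal F_T(x,y)}\Big)\sum_{n:\,E_n\in I}|f^n_yg^n_y|\ +\ 2\chi_{\mathcal F_N(x,x)} .
\]
The last term accounts for $\gamma^n_x\le\e^{-2N}$ and uses $\sum_n|u^n_x|^2\le2$. By Lemma~\ref{count} and \eqref{unlikely}, the expectation of this expression is at most
\[
c_d\,\rho\,|I|\Big(\e^{2T_0}+3\sum_{T\ge T_0}\e^{2-T}\Big)+6\e^{-3N}.
\]
Summation over $x$ gives \eqref{wegner}.
\end{proof}

\section{Flat solutions}\label{sec:flat}

If $g$ vanishes at a site and at its neighbours while $f$ does not, then \eqref{eq} forces $b=E$ at that site. We need a stable form of this observation. The difficulty is that a solution with $fg\approx0$ might be supported on a thin set, or might switch between its two components. The randomness of $W$ makes both behaviours unlikely.

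Put $Q_r:=\{j\in\ZZ^d:|j|\le r\}$ and $\theta:=(d-1)/(10d)$. In this section $C$ denotes constants that depend only on $d$.

\begin{definition}\label{flatdef}
Fix $R$ and a site $y\in\ZZ^d$. A function $u=(f,g):Q_R\to\RR^2$ is a \emph{solution} at energy $E$ if \eqref{eq} holds at every site of $Q_{R-1}\setminus\{y\}$. It is \emph{$T$-flat} if, in addition,
\[
|u_0|=1,\qquad|u_j|\le\e^{T},\qquad|f_jg_j|\le\e^{-T}\qquad\text{for all }j\in Q_R .
\]
\end{definition}

\begin{proposition}\label{rigid}
There is $K=K(d)\ge4(10d+1)$ with the following property. Let $(W,b)$ be admissible and $y\in\ZZ^d$. Let $L,\ell$ be integers and $A,T$ real numbers with
\[
L\ge K,\qquad1\le\ell\le L/8,\qquad A\ge2d+3+2\rho,\qquad T\ge KL\log A,
\]
and put $R:=(10d+1)L$. Then there is an event $\mathcal B$, determined by the variables in $Q_R$ other than $W_y$, with $\PP(\mathcal B)\le\e^{-3T}$, outside which the following holds. If
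\begin{equation}\label{bounds}
|E|\le A\qquad\text{and}\qquad|W_j|,|b_j|\le A\quad\text{for all }j\in Q_R\setminus\{y\},
\end{equation}
and if there is a $T$-flat solution at energy $E$, then there are a sign and a cube $Q=x+Q_\ell\subseteq Q_R$ such that
\begin{equation}\label{rigid-eq}
\#\big\{j\in Q\setminus\{y\}:|b_j\mp E|>\e^{-T/4}\big\}\le K\ell L^{\theta-1}|Q| .
\end{equation}
\end{proposition}

We work with the thresholds
\[
\tau_i:=\e^{-(i+1)\nu T},\quad i=0,\dots,10d,\qquad\nu:=\frac1{4(10d+1)},
\]
the smallest of which is $\e^{-T/4}$. By taking $K$ large we may assume that
\begin{equation}\label{large}
A^{5R}\le\e^{\nu T/2},\qquad 240d^2A\,|Q_R|\le\e^{T/2}.
\end{equation}
We shall also use $3A+2d\le A^2$. The probabilistic part of the proof is the following bound on the total variation of the logarithm of a solution.

\begin{lemma}\label{variation}
In the setting of Proposition~\ref{rigid} there is an event $\mathcal B$ with the stated measurability and probability, outside which the following holds. Assume \eqref{bounds}, and let $u$ be a solution at energy $E$ with $|u_j|\le\e^T$ on $Q_R$. Let $0\le i<10d$ and $1\le r<R$, and put
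\[
\tau:=\sqrt{\tau_i\tau_{i+1}},\qquad\phi(s):=\log\max\{1,|s|/\tau\}.
\]
Let $n$ and $m$ be the numbers of sites with $|u_j|\ge\tau_{i+1}$ in $Q_{r+1}$ and in the shell $S_r:=Q_{r+1}\setminus Q_{r-1}$, respectively. Then
\begin{equation}\label{var}
\sum_{\substack{j,k\in Q_{r-1}\\ j\sim k}}\big(|\phi(f_j)-\phi(f_k)|+|\phi(g_j)-\phi(g_k)|\big)\le C\big(n\log A+(m+1)T\big).
\end{equation}
\end{lemma}

\begin{remark}\label{credit}
Probabilistic unique continuation on the lattice was introduced by Ding and Smart \cite{DS}. Li, Liu and Zhang \cite{LLZ} choose a boundary that carries few large values, discard the small boundary data, and reveal the potential in the order of propagation. We use the same three devices. Those works bound from below the number of sites where a solution of a scalar equation is large. Here we need control of neighbouring values of each component separately, as in \eqref{var}. The cone property in Step~1 below is standard; see \cite{LZ}.
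\end{remark}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Let $u$ be a $T$-flat solution, and assume \eqref{bounds} and that the event $\mathcal B$ of Lemma~\ref{variation} does not occur. Put
\[
Y_i:=\{j\in Q_{(i+1)L}:|u_j|\ge\tau_i\},\qquad n_i:=|Y_i| .
\]

\smallskip\noindent
\emph{Step 1: $n_0\ge L/2$.} Choose a coordinate unit vector $\he$, of either sign, with $y\cdot\he\le0$. Let $x\in Q_L$ with $x\cdot\he\ge0$. Then $x+\he\ne y$, and equation \eqref{eq} at $x+\he$ expresses $u_x$ through the values at $x+\he$ and at its other neighbours. Hence there is $x'$ with
\[
x'\cdot\he>x\cdot\he,\qquad|x'-x|\le2,\qquad|u_{x'}|\ge A^{-2}|u_x| .
\]
Starting at the origin and iterating $\lfloor L/2\rfloor$ times, we find at least $L/2$ distinct sites of $Q_L$ at which $|u|\ge A^{-L}\ge\tau_0$.

\smallskip\noindent
\emph{Step 2: choice of threshold and shell.} Step~1 gives $n_{10d}/n_0\le CL^{d-1}$. So there is $i<10d$ with $n_{i+1}\le CL^\theta n_i$. At least $L/2$ integers $r$ satisfy
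\[
(i+1)L+L/4+1\le r\le(i+2)L-1,
\]
and every site belongs to at most two shells $S_r$. For one of these $r$, the numbers in Lemma~\ref{variation} therefore obey $m\le4n_{i+1}/L$ and $n\le n_{i+1}$. Denote the left-hand side of \eqref{var} by $\mathcal V$. Since $\log A\le T/L$ and $1\le2n_{i+1}/L$, we obtain
\begin{equation}\label{small-var}
\mathcal V\le CTn_{i+1}/L\le CTL^{\theta-1}n_i .
\end{equation}

\smallskip\noindent
\emph{Step 3: one component is large on most of a cube.} For $x\in Y_i$ we have $x+Q_{\ell+1}\subseteq Q_{r-1}$. Given $z\in Q_{\ell+1}$, join $0$ to $z$ by a path in $Q_{\ell+1}$ with at most $2d\ell$ steps. The translates of any one step by the points of $Y_i$ are distinct edges. Thus
\[
\sum_{x\in Y_i}\big(|\phi(f_{x+z})-\phi(f_x)|+|\phi(g_{x+z})-\phi(g_x)|\big)\le2d\ell\,\mathcal V .
\]
We sum over $z$ and use \eqref{small-var}. This produces an $x\in Y_i$ with
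\[
\sum_{z\in Q_{\ell+1}}\big(|\phi(f_{x+z})-\phi(f_x)|+|\phi(g_{x+z})-\phi(g_x)|\big)\le CT\ell L^{\theta-1}|Q_\ell| .
\]
Suppose that $|u_x|=|f_x|$. Then $\phi(f_x)\ge\log(\tau_i/\tau)=\nu T/2$. So $\phi(f)$ vanishes at no more than $C\ell L^{\theta-1}|Q_\ell|$ sites of $x+Q_{\ell+1}$. It follows that all but $C\ell L^{\theta-1}|Q|$ sites $j$ of $Q:=x+Q_\ell$ satisfy $|f|>\tau$ at $j$ and at all neighbours of $j$.

For such a site $j\ne y$, flatness gives $|g|\le\e^{-T}/\tau$ at $j$ and its neighbours. The second equation in \eqref{eq} then yields
\[
|E-b_j|\le(2d+A)\,\e^{-T}/\tau^2\le2A\,\e^{-T/2}\le\e^{-T/4}.
\]
If $|u_x|=|g_x|$, the same argument with the first equation bounds $|E+b_j|$. The constants $C$ do not depend on $K$, so \eqref{rigid-eq} follows once $K$ is large enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{variation}]
We condition on $b$. Fix $i$, $r$ and one of the $2d$ unit vectors $\he$, and call $j\cdot\he$ the \emph{height} of $j$. Put
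\[
S:=S_r\cup\big(\{y+\he\}\cap Q_{r-1}\big),\qquad G:=\{j\ne y:\ j,\,j+\he\in Q_{r-1}\}.
\]

\smallskip\noindent
\emph{Step 1: fixed boundary data.} Given $\xi:S\to\RR^2$ and $\tilde E\in\RR$, define $\tilde u=(\tilde f,\tilde g)$ on $Q_{r+1}$ as follows. On $S$ let $\tilde u:=\xi$. For $j+\he\in Q_{r-1}\setminus S$, solve \eqref{eq} at the site $j\ne y$ and energy $\tilde E$:
\begin{equation}\label{recursion}
\tilde f_{j+\he}:=-W_j\tilde f_j+(\tilde E+b_j)\tilde g_j-\sum_{k\sim j,\ k\ne j+\he}\tilde f_k ,
\end{equation}
and likewise for $\tilde g$. This is a recursion in the height. The value $\tilde u_k$ depends only on those $W_j$, $j\ne y$, whose height is smaller than that of $k$.

For $j\in G$ let $Z_j:=\big(\phi(\tilde f_j)-\phi(\tilde f_{j+\he})\big)_+$. Condition on all variables of height smaller than that of $j$. If $|\tilde f_j|\le\tau$, then $Z_j=0$. Otherwise $Z_j>s\ge0$ implies $|\tilde f_{j+\he}|<\e^{-s}|\tilde f_j|$. By \eqref{recursion}, this confines $W_j$ to a given interval of length $2\e^{-s}$. So the conditional expectation of $\e^{Z_j/2}$ is at most
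\[
1+\int_0^\infty\tfrac12\,\e^{s/2}\cdot2\rho\,\e^{-s}\,\dd s=1+2\rho\le A .
\]
The $Z_j$ of equal height are conditionally independent. Let $\tilde n:=\#\{j\in G:|\tilde f_j|>\tau\}$. Integrating out the layers from the top downwards, we obtain
\[
\EE\exp\Big(\frac12\sum_{j\in G}Z_j-\tilde n\log A\Big)\le1 .
\]
If $\xi$ is non-zero at exactly $\tilde m$ sites, Markov's inequality shows that
\begin{equation}\label{drops}
\sum_{j\in G}Z_j\le2\tilde n\log A+2(4\tilde m+6)T
\end{equation}
fails with probability at most $\e^{-(4\tilde m+6)T}$. The same holds with $\tilde g$ in place of $\tilde f$.

\smallskip\noindent
\emph{Step 2: a net of data.} Let $\mathcal B$ be the event that \eqref{drops} fails for some $i$, $r$, $\he$, one of the two components, some $\tilde E\in\e^{-2T}\ZZ\cap[-A,A]$, and some $\xi$ with entries in $\tau_{i+1}\ZZ\cap[-\e^T,\e^T]$. This event does not involve $W_y$. By \eqref{large}, the number of such $\xi$ with $\tilde m$ non-zero sites is at most
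\[
\big(9\e^{5T/2}|Q_R|\big)^{\tilde m}\le\e^{3\tilde mT}.
\]
The number of the remaining choices is at most $120d^2RA\,\e^{2T}\le\e^{3T}/2$. Therefore
\[
\PP(\mathcal B)\le\tfrac12\,\e^{3T}\sum_{\tilde m\ge0}\e^{-(\tilde m+6)T}\le\e^{-3T}.
\]

\smallskip\noindent
\emph{Step 3: comparison with $u$.} Suppose that $\mathcal B$ does not occur, and let $u$ and $E$ be as in the lemma. Round the entries of $u|_S$ towards zero to multiples of $\tau_{i+1}$, and round $E$ towards zero to a multiple of $\e^{-2T}$. This gives data $\xi,\tilde E$ from the net with $\tilde m\le m+1$.

On $S$ we have $|u-\tilde u|\le\tau_{i+1}$. In each step of the recursion, the change of energy causes an error of at most $\e^{-2T}\e^T\le\tau_{i+1}$. So a bound $\varepsilon\ge\tau_{i+1}$ for $|u-\tilde u|$ up to some height gives the bound $(3A+2d)\varepsilon\le A^2\varepsilon$ at the next height. There are fewer than $2R$ layers, and \eqref{large} yields
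\[
|u-\tilde u|\le A^{4R}\tau_{i+1}\le\tau/2\qquad\text{on }Q_{r+1}.
\]
In particular, $|\tilde f_j|>\tau$ implies $|u_j|\ge\tau/2\ge\tau_{i+1}$, so that $\tilde n\le n$.

The function $\phi$ is Lipschitz continuous with constant $1/\tau$. Hence $\big(\phi(f_j)-\phi(f_{j+\he})\big)_+\le Z_j+1$ for $j\in G$. The left-hand side vanishes unless $|f_j|>\tau$, which happens at no more than $n$ sites. The site $j=y$ contributes at most $\log(\e^T/\tau)\le2T$. Together with \eqref{drops} we get
\[
\sum_{j:\ j,\,j+\he\in Q_{r-1}}\big(\phi(f_j)-\phi(f_{j+\he})\big)_+\le n(1+2\log A)+(8m+22)T ,
\]
and the same for $g$. Summation over the $2d$ directions $\he$ proves \eqref{var}.
\end{proof}

\section{Singularities in one dimension}\label{sec:sing}

On the line, a stretch on which $b$ is constant is only exponentially unlikely in its length. A strongly localised state inside such a stretch sees almost nothing else, and it retains part of the singularity of Proposition~\ref{except}. The following theorem adapts Halperin's argument for the Bernoulli--Anderson model, as presented by Simon and Taylor \cite{ST}.

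\begin{theorem}\label{sing}
Let $d=1$ and $U_0=0$, and let $\mu_V$ be uniform on $[-w,w]$ with $w>6$. Suppose that $p:=\mu_b(\{\beta\})>0$ for some $\beta\ne0$. Then $\IDS$ is not H\"older continuous near $|\beta|$ with any exponent larger than
\[
\alpha:=\frac12+\frac{2\log(2/p)}{\log(w/2-2)} .
\]
In particular, $\IDS$ is not Lipschitz continuous if $w>4+32/p^4$.
\end{theorem}

\begin{remark}
Let $d=1$, $U_0=0$ and $\mu_b(\{0\})=0$. By Theorems~\ref{oned} and~\ref{sing}, the density of states is bounded for every compactly supported $\mu_V$ with bounded density if and only if $\mu_b$ has no atoms. We have not determined the critical mass of an atom for a given $\mu_V$, nor whether a heavy atom at zero can produce a singularity.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{sing}]
Put $\kappa:=w/2-2>1$. For an integer $\ell\ge1$ let $\varepsilon:=\kappa^{-\ell}$, and let $H'$ be the restriction of $H$ to $Q_\ell$. Suppose that $b_j=\beta$ for $|j|\le\ell$ and that $|V_j|\ge w/2$ for $1\le|j|\le\ell$. If $|s|\le1$ and $(H'-s)\varphi=0$ away from the origin, then induction inwards from the two ends gives
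\begin{equation}\label{decay}
|\varphi_{\pm j}|\le\kappa^{-1}|\varphi_{\pm(j-1)}|\qquad\text{for }1\le j\le\ell .
\end{equation}
In particular, for $s=0$ there is a unique such $\varphi$ with $\varphi_0=1$. The number $v_*:=-\varphi_1-\varphi_{-1}\in[-2,2]$ does not depend on $V_0$. Suppose further that $|V_0-v_*|\le\sqrt\varepsilon$. All these conditions together have probability
\[
(p/2)^{2\ell}\,p\,\sqrt\varepsilon/w=p\,\varepsilon^\alpha/w .
\]

On this event $\|H'\varphi\|\le\sqrt\varepsilon\,\|\varphi\|$. So $H'$ has a normalised eigenvector $\zeta$ with an eigenvalue $s$ such that $|s|\le\sqrt\varepsilon$. We extend $\zeta$ by zero. By \eqref{decay}, $\|(H-s)\zeta\|\le\sqrt2\,\varepsilon$. Let $\xi\in\RR^2$ be a unit eigenvector of $s\sigma_3+\beta\sigma_1$ for the eigenvalue $\sqrt{s^2+\beta^2}$, and put $\Psi:=\xi\otimes\zeta$. Then
\[
\big\|(\HH-|\beta|)\Psi\big\|\le c\,\varepsilon,\qquad c:=\sqrt2+\frac1{2|\beta|}.
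\]
With $I_\varepsilon:=[|\beta|-2c\varepsilon,|\beta|+2c\varepsilon]$, the spectral theorem gives $\langle\Psi,\chi_{I_\varepsilon}(\HH)\Psi\rangle\ge3/4$. Since $\Psi$ is supported in $Q_\ell$, translation invariance implies
\[
2(2\ell+1)\,\IDS(I_\varepsilon)=\EE\big[\tr\chi_{Q_\ell}\chi_{I_\varepsilon}(\HH)\big]\ge\frac{3p}{4w}\,\varepsilon^\alpha .
\]
As $\ell$ is proportional to $\log(1/\varepsilon)$, the first claim follows by letting $\ell\to\infty$. Finally, $\alpha<1$ is equivalent to $w>4+32/p^4$.
\end{proof}

\begin{thebibliography}{KMM}
\frenchspacing

\bibitem[AZ]{AZ} A. Altland and M. Zirnbauer, \emph{Nonstandard symmetry classes in mesoscopic normal-superconducting hybrid structures}. Phys. Rev. B \textbf{55}, 1142--1161 (1997).

\bibitem[dG]{dG} P. G. de Gennes, \emph{Superconductivity of Metals and Alloys}. Benjamin, New York, 1966.

\bibitem[DS]{DS} J. Ding and C. K. Smart, \emph{Localization near the edge for the Anderson Bernoulli model on the two dimensional lattice}. Invent. Math. \textbf{219}, 467--506 (2020).

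\bibitem[ES]{ES} A. Elgart and D. Schmidt, \emph{Eigenvalue counting inequalities, with applications to Schr\"odinger operators}. J. Spectr. Theory \textbf{5}, 251--278 (2015); arXiv:1306.3459.

\bibitem[ESS]{ESS} A. Elgart, M. Shamis and S. Sodin, \emph{Localisation for non-monotone Schr\"odinger operators}. J. Eur. Math. Soc. \textbf{16}, 909--924 (2014); arXiv:1201.2211.

\bibitem[EH]{EH} L. Erd\H{o}s and D. Hasler, \emph{Wegner estimate and Anderson localization for random magnetic fields}. Commun. Math. Phys. \textbf{309}, 507--542 (2012); arXiv:1012.5185.

\bibitem[GM]{GM} M. Gebert and P. M\"uller, \emph{Localization for random block operators}. Oper. Theory Adv. Appl. \textbf{232}, 229--246 (2013); arXiv:1208.1947.

\bibitem[HM]{HM} P. Hislop and P. M\"uller, \emph{A lower bound for the density of states of the lattice Anderson model}. Proc. Amer. Math. Soc. \textbf{136}, 2887--2893 (2008).

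\bibitem[IM]{IM} J. Z. Imbrie and R. Mavi, \emph{Level spacing for non-monotone Anderson models}. J. Stat. Phys. \textbf{162}, 1451--1484 (2016); arXiv:1506.06692.

\bibitem[KMM]{KMM} W. Kirsch, B. Metzger and P. M\"uller, \emph{Random block operators}. J. Stat. Phys. \textbf{143}, 1035--1054 (2011); arXiv:1009.3795.

\bibitem[LLZ]{LLZ} L. Li, S. Liu and L. Zhang, \emph{Localization near the edge for the lattice Anderson--Bernoulli model in general dimension}. Preprint arXiv:2609.30209, 2026.

\bibitem[LZ]{LZ} L. Li and L. Zhang, \emph{Anderson--Bernoulli localization on the three-dimensional lattice and discrete unique continuation principle}. Duke Math. J. \textbf{171}, 327--415 (2022).

\bibitem[PF]{PF} L. Pastur and A. Figotin, \emph{Spectra of random and almost-periodic operators}. Springer, Berlin, 1992.

\bibitem[ST]{ST} B. Simon and M. Taylor, \emph{Harmonic analysis on $\mathrm{SL}(2,\RR)$ and smoothness of the density of states in the one-dimensional Anderson model}. Commun. Math. Phys. \textbf{101}, 1--19 (1985).

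\bibitem[W]{W} F. Wegner, \emph{Bounds on the density of states in disordered systems}. Z. Phys. B \textbf{44}, 9--15 (1981).

\end{thebibliography}
\end{document}
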